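\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cory}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\VV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\sh}{\mathsf h}
\newcommand{\sx}{\mathsf x}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\title{Local distribution of rational points at every scale\\ on del Pezzo surfaces of degree 6}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every del Pezzo surface of degree 6 over a number field, we count rational points of bounded height near a rational point off the lines, for all zoom factors. Below the critical zoom the limit measure is uniform, but Peyre's constant has to be truncated. At the critical zoom we obtain a formula with a power-saving error term.
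\end{abstract}

\section{Introduction}

On a toric variety, the number of rational points of height at most $B$ and their distribution in fixed open sets agree with the predictions of Manin and Peyre \cite{P1,BT,CT,H4}. Much less is known for a neighbourhood of a rational point that shrinks as $B$ grows, a problem raised by Pagelot and tied to the approximation constants of McKinnon and Roth \cite{MR}. For the split del Pezzo surface of degree 6 over $\mathbb Q$ with its standard height, Huang \cite{H1} treated the critical radius $B^{-1/3}$, with a main term of order $B^{1/3}\log B$ and an error $O(B^{1/3}\log\log B)$. In \cite{H2,H3} he studied two other toric surfaces and asked for the limit measure at each zoom factor. For subcritical zooms on the surface of \cite{H2} he obtained a lower bound. Flag varieties are considered in \cite{HS}. In this article we answer the question in degree 6, for all twists, number fields and anticanonical heights.

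\subsection{Notation and definitions}
\subsubsection{Statement of the problem}

Let $X$ be a smooth del Pezzo surface of degree 6 over a number field $k$, let $D$ be its hexagon of lines, and let $Q$ be a rational point of $T=X\setminus D$. Over $\bar k$, three conics $l_1,l_2,l_3$ pass through $Q$. Their union $Z$ is an anticanonical divisor, and as in \cite{H1} we count on $U=X\setminus Z$. The Galois actions on the two triples of disjoint lines and on the three conics define \'etale algebras $K$ and $L$, of degrees 2 and 3. If these have $r_K$ and $r_L$ field factors, then $\Pic X$ has rank $r=r_K+r_L-1$.

For a place $u$ we write $|\cdot|_u$ for the normalized absolute value and $\|\cdot\|_u$ for the corresponding maximum norm. The ring of adeles is $\A$ and the idele norm is $|\cdot|$. Embed $X$ anticanonically in $\mathbb P^6$ so that $Z=\{x_0=0\}$. A \emph{height} is a product $H(x)=\prod_uH_u(x_0,\dots,x_6)$, where $H_u$ is positive and continuous on $k_u^7\setminus 0$, satisfies $H_u(cx)=|c|_uH_u(x)$, and equals $\|\cdot\|_u$ for almost all $u$. At a finite place, both ``smooth'' and ``Lipschitz'' will mean locally constant.

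Fix a place $v$ and an analytic chart $\rho$ from a neighbourhood of $Q$ in $X(k_v)$ to $\mathfrak t=T_QX\otimes k_v$, with $\rho(Q)=0$ and differential the identity. We regard $\delta\in k_v^\times$ as an idele equal to 1 away from $v$. For $f$ of compact support on $\mathfrak t$ we put
\[
N(f;B,\delta)=\sum_{x\in U(k),\ H(x)\le B}f(\rho(x)/\delta),\qquad
\lambda=B|\delta|^3,\qquad |\delta|=B^{-\theta}.
\]
Only points in the domain of $\rho$ are counted. The zoom factor of \cite{H2} is $1/\theta$, and the critical zoom is $\theta=1/3$.

\subsubsection{The subcritical constants}

Additive measures are self-dual for a fixed non-trivial character of $\A/k$. Let $\tau$ be Peyre's Tamagawa measure on $X(\A)$ attached to $H$ \cite{P1}. Its image on $X(k_v)$ has a continuous density, whose value at $Q$ is a Haar measure $\tau_Q$ on $\mathfrak t$.

We identify $\Hom(\Pic X,\mathbb R)$ with the Galois-invariant linear forms on $\Pic\bar X$, and give $\Hom(\Pic X,\mathbb Z)$ covolume 1. With the quotient measure on the slices $y(\omega_X^{-1})=\text{const}$, set
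\[
\alpha(\theta)=\operatorname{vol}\{y:\ y(\omega_X^{-1})=1,\ \ y(E)\ge0\text{ for each line }E,\ \ y(l_j)\ge\theta\ \ (j=1,2,3)\}.
\]
The constant in the global count is $\alpha(0)\tau(X(\A))$.

\subsubsection{The critical density}

Let $\omega$ be a 2-form with divisor $-D$, and let $g$ be a function with divisor $Z-D$. The leading term of $g$ at $Q$ is a cubic form $G$ on $\mathfrak t$, and we give $\mathfrak t$ the measure $d\xi=|\omega(Q)|_v$. View $U$ in the affine space $x_0=1$. Let $\gamma>0$ be the limit of $H_v(1,x)|g(x)|_v$ at $Q$. On $(\A^v)^6$, where $\A^v$ denotes the adeles away from $v$, put $n(x)=\prod_{u\ne v}H_u(1,x_u)$.

Let $\chi$ be the idele class character attached to $K$, and $L^*(1,\chi)$ the leading coefficient of its $L$-function at 1. Define measures on $U(\A)$ and $U(\A^v)$ by
\[
\mu=L^*(1,\chi)\prod_uL_u(1,\chi)^{-1}|\omega/g|_u=|\omega/g|_v\times\mu^v,
\]
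with $L_u=1$ at infinite places. Put $\kappa(\xi,x)=1$ if $K=k\times k$, and $\kappa(\xi,x)=1+\chi_v(G(\xi))\prod_{u\ne v}\chi_u(g(x_u))$ if $K$ is a field. Finally,
\[
\beta(\xi)=\int_{\gamma n(x)\le|G(\xi)|_v}\kappa(\xi,x)\,d\mu^v(x),\qquad
I(f)=\int_{\mathfrak t}f(\xi)\frac{\beta(\xi)}{|G(\xi)|_v}\,d\xi.
\]
By the product formula, $I(f)$ does not depend on the scaling of $\omega$ and $g$.

\subsection{Statement of the main theorems}

\begin{theo}\label{th:sub}
Let $v$ be any place, $H$ any height, and $f$ a continuous function of compact support. If $|\delta|\to0$ and $B|\delta|^3\to\infty$, in any manner, then
\[
N(f;B,\delta)=\Big(\int f\,d\tau_Q+o(1)\Big)\,\alpha(\theta)\,B|\delta|^2(\log B)^{r-1}.
\]
\end{theo}

\begin{theo}\label{th:crit}
Let $v$ be archimedean, and let $\delta>0$ satisfy $|\delta|=B^{-1/3}$. Suppose that $f$ and the $H_u$ are locally Lipschitz, and that $f$ has compact support. There are $\eta>0$ and a number $J(f)$ such that
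\[
N(f;B,\delta)=\begin{cases}
\frac13I(f)B^{1/3}\log B+J(f)B^{1/3}+O(B^{1/3-\eta})&\text{if }K=k\times k,\\[2pt]
I(f)B^{1/3}+O(B^{1/3-\eta})&\text{if $K$ is a field.}
\end{cases}
\]
\end{theo}

The count is zero when $B|\delta|^3$ is small (Corollary~\ref{co:upper}). So at an archimedean place no zoom factor is left out. At a finite place, Proposition~\ref{po:crit} covers the critical zoom with smooth weights.

\begin{cory}\label{co:split}
Take the setting of \cite{H1}: $X$ is the blow-up of $\mathbb P^2_{\mathbb Q}$ in the coordinate points, $Q=[1:1:1]$, $v=\infty$, $\rho=(s,t)=(x/z-1,y/z-1)$, and $H_u$ is the maximum over the seven anticanonical monomials. For $0<\theta<1/3$,
\[
N(f;B,B^{-\theta})=\Big(\frac{a(\theta)}{72}\prod_p\Big(1-\frac1p\Big)^4\Big(1+\frac4p+\frac1{p^2}\Big)\int f\,ds\,dt+o(1)\Big)B^{1-2\theta}(\log B)^3,
\]
where $a(\theta)=1-36\theta^3$ for $\theta\le1/4$ and $a(\theta)=4(1-3\theta)^2(15\theta-2)$ for $\theta\ge1/4$. Theorem~\ref{th:crit} holds with $G=st(s-t)$ and
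\[
\beta(s,t)=\frac6{\pi^2}\sum_{m^3n\le|G(s,t)|}m\prod_{p\mid mn}\frac{p-1}{p+1}\ \prod_{p\mid n}3\prod_{p\mid(m,n)}\Big(1-\frac1p\Big)\prod_{p\mid m,\ p\nmid n}\Big(1-\frac2p\Big),
\]
and $J$ is not identically zero.
\end{cory}

Our $\beta/3$ has the same first term as the function printed in the arXiv version of \cite{H1}, but it corrects the others. The M\"obius inversion there gives the condition $p\mid a$ density $1/p$ among coprime pairs $(a,b)$, whereas the density is $1/(p+1)$.

\subsection{The methods used for counting}

We lift to the universal torsor, following Salberger \cite{Sal} and, for non-split tori, Santens \cite{San}. We cut the count into boxes, in the spirit of the multi-height problem \cite{P2,Bo}. In a box we must count $2\times3$ matrices with small minors. The main observation (\S4) is that below the critical zoom, Poisson summation leaves only dual matrices of rank at most one, and a second Poisson summation controls these. The sharp upper bound of \S3 disposes of the remaining boxes.

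The critical zoom (\S5) is a count of integral points on the affine quadric $U$. For such counts the weight $\kappa$ goes back to \cite{BR}, building on \cite{DRS}. For the logarithm and the secondary term in the split case see \cite{OS,KK,XZ,H5,Zh}. We need polynomial dependence on the test function, so we give a proof by the classical treatment of the determinant equation with Kloosterman sums. The ranges of the two methods overlap, and we join them in \S6.

\section{Tools: the torsor and lattice points}

The letter $C$ denotes a large constant which may change from line to line. Until \S6 we assume that $H$ is smooth, that $\rho$ is given by regular functions on $T$, and that $|\delta|$ is small.

\subsection{The parametrization}

The automorphism group of $(\bar X,Q)$ is $\mathfrak S_2\times\mathfrak S_3$, so the pair $(X,Q)$ is determined by $K$ and $L$ (compare \cite{Bl}). Twisting the usual torsor gives the following description. Write $R_K,R_L,R_M$ for the tori of units of $K$, $L$ and $M=K\otimes L$, and $\mathrm N$ for norms to $k$. Over $\bar k$, a point of $M$ is a $2\times3$ matrix. Let $\TT\subset M$ be the open set where no row or column contains two zeros. Its complement has codimension 2. The universal torsor is $\pi:\TT\to X$, with $\pi(1)=Q$, under the torus
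\[
S=\{(a,b)\in R_K\times R_L:\ \mathrm N(a)\mathrm N(b)=1\},\qquad (a,b)w=(a\otimes b)w.
\]
Since $S\times\mathbb G_m\simeq R_K\times R_L$, the torus $S$ has trivial $H^1$ over every field and Tamagawa number 1. In particular $X(k)=\TT(k)/S(k)$.

Choose $k$-bases of $K$ and $L$ which are unions of bases of the field factors, so that $M$ becomes the space of $2\times3$ matrices over $k$. Let $e(w)$ be the cross product of the rows of $w$, read as an element of $L$ in the trace-dual basis. Then
\begin{equation}\label{eq:e}
e((a\otimes b)w)=\mathrm N(a)\mathrm N(b)\,b^{-1}e(w)\qquad(a\in R_K,\ b\in R_L).
\end{equation}
In geometric coordinates the lines are $D_{ij}=\{w_{ij}=0\}$ and the conics are $l_j=\{e_j=0\}$. Their classes are the characters $a_ib_j$ and $b_j^{-1}$ of $S$. We take $g(\pi w)=\mathrm N(e(w))/\mathrm N(w)$. The coordinates of $e$ generate the ideal of $S=\pi^{-1}(Q)$ in $R_M$.

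The embedding of $X$ lifts to polynomials $\Pi_0=\mathrm N(e(w)),\Pi_1,\dots,\Pi_6$. On $\TT(\A)$ put $\tilde H(w)=\prod_uH_u(\Pi(w_u))$. Then $\tilde H((a,b)w)=|\mathrm Na|\tilde H(w)$.

\subsection{The decomposition into boxes}

Embed $\mathbb R_{>0}$ in the ideles diagonally at the infinite places. Let $A\subset S(\A)$ consist of the $t=(a,b)$ whose components in the field factors of $K$ and $L$ lie in $\mathbb R_{>0}$. In our $k$-coordinates, $t$ multiplies $w_{ij}$ by $a_ib_j$ and $e_j$ by $b_j^{-1}$. Indices in the same field factor have the same $a_i$, or the same $b_j$. Put
\[
P=|b_1b_2b_3|=|a_1a_2|^{-1}.
\]
We have $S(\A)=S(\A)^1\times A$, and we identify $A$ with $\Hom(\Pic X,\mathbb R)$ by $y(D_{ij})=-\log|a_ib_j|$. Then $y(l_j)=\log|b_j|$ and $y(\omega_X^{-1})=\log P$. Fix a relatively compact fundamental domain $\mathcal F$ for $S(\A)^1/S(k)$. It has volume 1. Fix such a domain for $R_K$ too.

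Let $\Sigma$ be a finite set of places containing $v$ and the places above $2\infty$. We take it so large that, outside $\Sigma$, all our fixed data have good reduction, $H_u=\|\cdot\|_u$, and the fundamental domains consist of units. Since $X(\A)$ is compact, there is a smooth $\sigma\ge0$ of compact support on $\TT(\A)$, with factors $1_{\TT(\OO_u)}$ outside $\Sigma$, such that $\int_{S(\A)}\sigma(sw)\,ds=1$ for all $w$.

For a function $W$ of compact support in $\mathbb R_{>0}$, unfolding gives
\begin{equation}\label{eq:unfold}
\NN(f):=\sum_{x\in U(k)}f\Big(\frac{\rho(x)}\delta\Big)W\Big(\frac{H(x)}B\Big)=\int_{\mathcal F}\int_A\sum_{w\in M,\ e(w)\in L^\times}\Phi(tw)\,dt\,ds,
\end{equation}
where $\Phi(w)=\sigma(sw)f(\rho(\pi w_v)/\delta)W(P\tilde H(w)/B)$. If $\Phi(w)\ne0$, then $P\asymp B$ and
\begin{equation}\label{eq:supp}
w\in\Omega,\qquad w_v\in\Omega',\qquad\|e(w)\|_v\ll|\delta|,
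\end{equation}
for fixed compact sets $\Omega\subset\A^6$ and $\Omega'\subset M_v^\times$. The invariant form $dw/\mathrm N(w)$ on $R_M$ is the product of invariant forms on $S$ and $T$. The convergence factors of $S$ are inverse to those of $\tau$. Hence, for continuous $F$,
\begin{equation}\label{eq:tam}
\int_{\A^6}\sigma(sw)F(\pi w)\tilde H(w)^{-1}\,dw=\int_{X(\A)}F\,d\tau.
\end{equation}

In the coordinates $y_j=y(l_j)$ and $x_i=y(D_{ij}+l_j)$, the polytope defining $\alpha(\theta)$ is the Galois-invariant part of
\begin{equation}\label{eq:poly}
x_1+x_2=y_1+y_2+y_3=1,\qquad\theta\le y_j\le x_i.
\end{equation}
Write $y_j=\theta+(1-3\theta)z_j$, with $z$ in a simplex of dimension $r_L-1$. If $\theta\ge1/4$, then $y_j\le1/2$. So the upper constraints are void when $K$ is a field. When $K$ is split, they confine $x_1$ to an interval of length $\theta+(1-3\theta)(1-2\max z_j)$. With $\Lambda=\log(1/|\delta|)$ we obtain, for constants $c>0$ and $c'$,
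\begin{equation}\label{eq:affine}
\alpha(\theta)(\log B)^{r-1}=c\,(\log\lambda)^{r_L-1}(\Lambda+c'\log\lambda)^{r_K-1}\qquad(1/4\le\theta<1/3).
\end{equation}
In particular $\alpha(\theta)/(1-3\theta)^{r_L-1}$ extends to a positive continuous function on $[0,1/3]$.

\subsection{Lattice points}

Let $t=(t_1,\dots,t_m)$ be a tuple of ideles. The \emph{$t$-height} of a line $kx\subset k^m$ is $\prod_u\|tx\|_u$. That of a plane is defined through its second exterior power. We call $x$ \emph{full} if for each $i$ there is $i'$ with $t_{i'}=t_i$ and $x_{i'}\ne0$. Invertible elements of $K$, $L$ and $M$ are full for the scalings of \S2.2.

A function on $\A^m$ has \emph{complexity $Y$} if it satisfies the following conditions for some integer $1\le q\le Y$. It is $q\hat\OO^m$-periodic. On its support, the finite coordinates lie in $q^{-1}\hat\OO$ and the infinite ones are at most $Y$. Its derivatives of order $j$ are $O_j(Y^{j+1})$.

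\begin{lemma}\label{le:lattice}
\begin{enumerate}
\item[(a)] The number of $x\in k^\times$ with $|x|_u\le R_u$ for all $u$ is $O(\prod R_u)$.
\item[(b)] There are $O(R^m/|t_1\cdots t_m|)$ full lines of $t$-height at most $R$.
\item[(c)] A plane of $t$-height $\Delta$ contains $O(1+R^2/\Delta)$ lines of $t$-height at most $R$.
\item[(d)] If $\phi$ has complexity $Y$ and all $|t_i|\le Y^{-C}$, then $|t_1\cdots t_m|\sum_{x\in k^m}\phi(tx)=\int\phi+O_j(Y^{-j})$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the standard bound for adelic boxes, together with the product formula. Modulo $k^\times$, an idele is a positive real times an element of a fixed compact set. So each line of height at most $R$ has a generator with $\|tx\|_u\le R_u$, for a fixed family with $\prod R_u\ll R$. There are $\ll\prod_i(1+R/|t_i|)$ such vectors, and fullness forces $R\gg|t_i|$. This gives (b).

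For (c), Minkowski's second theorem over $k$ \cite{BV} gives a basis of the plane whose heights satisfy $\Delta_1\Delta_2\ll\Delta$. By Cramer's rule and (a), the two coordinates of our generator take $O(R\Delta_2/\Delta)$ and $O(R\Delta_1/\Delta)$ non-zero values. Part (d) is Poisson summation, after normalizing the $t_i$ modulo $k^\times$.
\end{proof}

\section{The upper bound}

\begin{lemma}\label{le:upper}
For $t\in A$, the number of $w\in M$ with $e(w)\in L^\times$ such that $tw$ satisfies \eqref{eq:supp} is $O(P|\delta|^2)$. It is zero unless $|a_ib_j|\ll1$ and $|\delta b_j|\gg1$ for all $i,j$.
\end{lemma}

\begin{proof}
Both $w$ and $e=e(w)$ are full, so the product formula gives the second assertion.

At $v$, the matrix $tw$ is close to a decomposable tensor with factors in compact subsets of $K_v^\times$ and $L_v^\times$. So one of its rows lies in a compact subset of $L_v^\times$, and both do if $K$ is split. If $K$ is a field then $a_1=a_2$. We may therefore suppose that the first row has this property and that $R=|a_1|^{-1}\le R'=|a_2|^{-1}$. Let $d,d'$ be the rows of $w$. Then $d$ is full and $d\cdot e=0$.

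We first count the pairs of lines $(kd,ke)$ for which $kd$ has $b$-height in $[x,2x]$ and $ke$ has $b^{-1}$-height in $[y,2y]$. There are $O(x^3/P)$ choices of $kd$, and the plane $d^\perp$ has $b^{-1}$-height $\asymp x/P$. By Lemma~\ref{le:lattice}, the number of pairs is $\ll x^3/P+x^2y^2$. Exchanging the roles gives $\ll y^3P+x^2y^2$. If a pair exists then $x^3\gg P$ and $y^3P\gg1$, so $xy\gg1$. As $\min(x^3/P,y^3P)\le(xy)^{3/2}$, there are $O(x^2y^2)$ pairs.

Now fix the lines and use Lemma~\ref{le:lattice}(a). There are $O(R/x)$ choices of $d$, and none unless $x\ll R$. We have $\|b^{-1}e\|_u\ll|\delta|_u\|a_1bd\|_u$ at every place, with constant 1 at almost all of them. So there are $O(|\delta|x/(Ry))$ choices of $e$, and none unless $y\ll|\delta|x/R$. Finally $d'$ is determined modulo $kd$, which leaves $O(1+R'/x)=O(R'/x)$ choices. Summing over dyadic $x$ and $y$ gives
\[
\sum_{x\ll R}\ \sum_{y\ll|\delta|x/R}|\delta|R'xy\ll RR'|\delta|^2=P|\delta|^2.\qedhere
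\]
\end{proof}

\begin{cory}\label{co:upper}
For $f$ bounded and of compact support, and $B\ge2$,
\[
N(f;B,\delta)\ll\VV(B,\delta):=B|\delta|^2(\log(2+\lambda))^{r_L-1}(\log B)^{r_K-1}.
\]
The left side vanishes if $\lambda$ is small enough.
\end{cory}

\begin{proof}
Apply \eqref{eq:unfold} to dyadic ranges of the height. The conditions $|\delta b_j|\gg1$ and $P\asymp B$ force $\lambda\gg1$, and confine $b$ to a set of volume $\ll(\log(2+\lambda))^{r_L-1}$. Since $|a_i|\ll1$, the variable $a$ then ranges over a set of volume $\ll(\log B)^{r_K-1}$.
\end{proof}

By \S2.2, the main term of Theorem~\ref{th:sub} has the order $\VV(B,\delta)$.

\section{The global computation}

\begin{propo}\label{po:sub}
Fix $\theta_0<1/3$, a smooth $W\ge0$ of compact support in $\mathbb R_{>0}$, and a continuous $f$ of compact support. As $|\delta|\to0$ with $0<\theta\le\theta_0$,
\begin{equation}\label{eq:smooth}
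\NN(f)=\Big(\int f\,d\tau_Q\int_0^\infty W+o(1)\Big)\alpha(\theta)B|\delta|^2(\log B)^{r-1}.
\end{equation}
\end{propo}

We need two lemmas. For a squarefree ideal $\mathfrak q$ prime to $\Sigma$, define $\Phi^{\mathfrak q}$ as follows. Keep the factor $\Phi_\Sigma$ of $\Phi$ at $\Sigma$. Outside $\Sigma$, take the characteristic function of $\OO_u^6\setminus\TT(\OO_u)$ if $u\mid\mathfrak q$, and that of $\OO_u^6$ otherwise. With $\mu_k$ the M\"obius function, $\Phi=\sum_{\mathfrak q}\mu_k(\mathfrak q)\Phi^{\mathfrak q}$ at the points occurring in \eqref{eq:unfold}. We call $t$ \emph{$\eta$-interior} if $|a_ib_j|\le B^{-\eta}$ and $|\delta b_j|\ge B^\eta$ for all $i,j$.

\begin{lemma}\label{le:box}
Let $f$ be smooth with $f(0)=0$, let $t$ be $\eta$-interior, and let $\eps>0$ be small in terms of $\eta$. For $\mathrm N\mathfrak q\le B^\eps$,
\[
\sum_{w\in M}\Phi^{\mathfrak q}(tw)=P\int\Phi^{\mathfrak q}+O(B^{1-\eta+C\eps}|\delta|^2).
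\]
\end{lemma}

\begin{proof}
We write $x\lesssim y$ for $x\ll B^{C\eps}y$. A quantity is \emph{negligible} if it is $O_j(B^{-j})$ for all $j$. All of $|a_i|,|b_j|,|\delta|$ lie between $B^{-C}$ and $B^C$.

The map $\rho\circ\pi$ vanishes on $S$, so it is a combination of the $e_j$ with coefficients regular on $R_M$. Hence $\Phi_\Sigma(w)$ is a uniformly smooth function of the pair $(w,e(w_v)/\delta)$, with bounded support, and it vanishes when $e(w_v)=0$. It follows that
\begin{enumerate}
\item[(i)] $\Phi_\Sigma(w+\delta w')$ is uniformly smooth in $w'$;
\item[(ii)] $\Phi_\Sigma(g_1wg_2)$ is uniformly smooth in $(g_1,g_2)$ on compact subsets of $\GL_2(k_v)\times\GL_3(k_v)$, because $e$ transforms linearly under this group.
\end{enumerate}

\textbf{I. The first Poisson summation.} Our sum equals $P\sum_{h\in k^6}\widehat{\Phi^{\mathfrak q}}(\sh)$, where $\sh=t^{-1}h$. The term $h=0$ is the main term. By (i), up to a negligible error we may keep only $B^{O(1)}$ terms, all of which satisfy
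\begin{equation}\label{eq:dual}
\prod_u\max(1,\|\delta\sh\|_u)\lesssim1.
\end{equation}
In the Fourier integral, substitute $g_1w$ for $w$ and average over $g_1$ near the identity against a bump function. The phase is linear in $g_1$, with frequency $w\,{}^t\sh$. Doing the same with $g_2$ and using (ii), we find
\[
\widehat{\Phi^{\mathfrak q}}(\sh)\ll_j\min\Big(\sup_w\|w\,{}^t\sh\|_v^{-j},\ \sup_w\|{}^tw\,\sh\|_v^{-j}\Big),
\]
where $w$ runs over a compact subset of $M_v^\times$. We discard the terms for which one of the two norms exceeds $B^\eps$ for all such $w$. Let $h\neq0$ be a remaining term.

Some combination of the rows of $\sh_v$, with coefficient vector of size $\asymp1$, has size $\lesssim1$. Hence $\|e(\sh)\|_v\lesssim\|\sh\|_v$, and \eqref{eq:dual} gives $\prod_u|e_j(\sh)|_u\lesssim|\delta|^{-1}$. If $e_j(h)\ne0$, this product equals $|b_j|\ge B^\eta|\delta|^{-1}$. Therefore $e(h)=0$, so $h$ has rank one.

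Moreover, \eqref{eq:dual} and the product formula give $\|\sh\|_v\gtrsim B^\eta$. Suppose that $h$ is supported on a single row, or a single column, belonging to a factor $k$ of $K$ or of $L$. That row or column of $w$ has size $\asymp1$. One of the two norms above is then $\asymp\|\sh\|_v$, a contradiction.

Write $h=p\otimes\ell$, where $p$ runs over representatives of $\mathbb P^1(k)$ and $\ell\in k^3\setminus0$. We have just seen that $p$ is full. Write $a^{-1}p=cp_0$, with $c$ an idele and $\|p_0\|_u=1$ for all $u$, and put $m_j=b_j/c$. Then $\sh=p_0\otimes(\ell_j/m_j)_j$. Order the indices so that $|b_1|\le|b_2|\le|b_3|$. By \eqref{eq:dual}, $|m_j|\gtrsim|\delta|$ whenever $\ell_j\ne0$. If $|b_2|<|b_3|$, the index 3 belongs to a factor $k$ of $L$, so $(\ell_1,\ell_2)\ne0$. In all cases
\begin{equation}\label{eq:m2}
|m_2|\gtrsim|\delta|.
\end{equation}

\textbf{II. The second Poisson summation.} Fix a full $p$ satisfying \eqref{eq:m2}, and restore its discarded terms. Let $\Phi_p$ be the push-forward of $\Phi^{\mathfrak q}$ under $w\mapsto{}^tp_0w$. Then
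\begin{equation}\label{eq:second}
\sum_{\ell\ne0}\widehat{\Phi^{\mathfrak q}}(\sh)=|m_1m_2m_3|\sum_{d\in k^3}\Phi_p(md)-\int\Phi_p.
\end{equation}
Complete ${}^tp_0$ to a matrix in a fixed compact subset of $\SL_2(\A)$. After this change of rows, $\Phi_p(d)$ is the integral over the second row $d'$ of a function which still has the properties (i) and (ii), and is supported where $\|d\times d'\|_v\ll|\delta|$.

Take a smooth partition of unity in $d_v$. It has one piece for $\|d\|_v\ll|\delta|$, to which we assign $R=\delta$, and $O(\log B)$ pieces $\|d\|_v\asymp|R|$, with $R\in k_v^\times$ and $|\delta|\le|R|\ll1$. This yields
\[
\Phi_p(d)=\sum_R|\delta/R|^2\phi_R(d/R),
\]
where each $\phi_R$ has complexity $\lesssim1$. Indeed, $d'_v$ is confined to a set of measure $O(|\delta/R|^2)$. Smoothness of the first piece follows from (i). For the others, a variation of $d_v/R$ is realized by an element $g_2$ near the identity. We substitute $d'g_2$ for $d'$ and use (ii). Also $\phi_R(0)=0$, since $d=0$ implies $e(w)=0$.

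By Lemma~\ref{le:lattice}(d), the piece $R$ contributes negligibly to \eqref{eq:second} unless $|R|\lesssim|m_3|$. In that case it contains $\lesssim|R/m_1|+|R^2/(m_1m_2)|+|R^3/(m_1m_2m_3)|$ non-zero points $d$. Its contribution is therefore
\[
\lesssim|\delta|^2\big(|m_2m_3/R|+|m_3|+|R|\big)\lesssim|\delta m_2m_3|=|\delta b_2b_3|\,|c|^{-2},
\]
where we used \eqref{eq:m2}. Now $|c|$ is the $a^{-1}$-height of $p$, and $1\le|c|\le B^C$. So Lemma~\ref{le:lattice}(b) gives $\sum_p|c|^{-2}\lesssim|a_1a_2|$. The total error is
\[
\lesssim P|\delta|\,|a_1a_2b_2b_3|=P|\delta|/|b_1|\ll B^{1-\eta}|\delta|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:sieve}
If $\Phi$ is replaced by $\sum_{\mathrm N\mathfrak q>B^\eps}|\Phi^{\mathfrak q}|$ on the right of \eqref{eq:unfold}, the result is $O(B^{1-\eps/6}|\delta|^2)$.
\end{lemma}

\begin{proof}
Let $x\in T(k)$ and $u\notin\Sigma$, and choose a lift $w_u\in\TT(\OO_u)$ of $x$. Modulo $S(\OO_u)$, the lifts of $x$ to $\OO_u^6$ correspond to the Frobenius-invariant $y_u\in\Hom(\Pic\bar X,\mathbb Z)$ with $y_u(D_{ij})\ge-\operatorname{ord}(w_{u,ij})$, in geometric coordinates. Put $\deg y_u=y_u(\omega_X^{-1})$.

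Up to symmetry, only the entries 12 and 21 of $w_u$ can be non-units. Thus $y_u\ge0$ on the basis $D_{11},D_{22},D_{13},D_{23}$ of $\Pic\bar X$, while $\omega_X^{-1}=2D_{11}+2D_{22}+D_{13}+D_{23}$. So a non-zero $y_u$ has degree at least 1, and at most $(j+1)^4$ of them have degree $j$. If $w_u$ is a unit, degree 1 is impossible: just one $y_u(D_{ij})$ would be non-zero, against the relations $D_{ij}+D_{i'j'}=D_{ij'}+D_{i'j}$. The places where $w_u$ is not a unit have norms with product $O(H(x))$. Writing $m=\prod_u(\mathrm Nu)^{\deg y_u}$, we deduce
\[
\sum_{(y_u)}2^{\#\{u:\,y_u\ne0\}}m^{-3/4}\ll H(x)^{\eps/20}.
\]

Now fold the integral back into a sum over $x$ and $(y_u)$. The condition $P\asymp B$ becomes $mH(x)\asymp B$. Every $u\mid\mathfrak q$ has $y_u\ne0$, so $m>B^\eps$. We obtain the bound
\[
B^{\eps/20}\sum_{x\in U(k),\ H(x)\ll B^{1-\eps}}|f(\rho(x)/\delta)|\,(B/H(x))^{3/4},
\]
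and Corollary~\ref{co:upper} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{po:sub}]
On the slice $y(\omega_X^{-1})=1$, each form $y(l_j)$ or $y(D_{ij})$ is either non-constant, or constant with value $1/3$ or $1/6$ respectively. Let $\eta<\min(1/6,1/3-\theta_0)$. By Lemma~\ref{le:upper}, the $t$ that contribute to \eqref{eq:unfold} without being $\eta$-interior have volume $O(\eta(\log B)^{r-1})$ for large $B$. They contribute $O(\eta\VV)$.

First let $f$ be smooth and supported in $\{G\ne0\}$. Then the condition $e(w)\in L^\times$ is automatic. We have $\int|\Phi^{\mathfrak q}|\ll|\delta|^2(\mathrm N\mathfrak q)^{-3/2}$, because $M\setminus\TT$ has codimension 2. By Lemmas~\ref{le:box} and~\ref{le:sieve}, we may replace the inner sum by $P\int\Phi$ for all interior $t$, at a total cost $o(\VV)$. This quantity depends on $t$ only through $P$. For each $P\asymp B$, the interior slice has volume $(\alpha(\theta)+O(\eta))(\log B)^{r-1}$. Moreover
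\[
\int_0^\infty\Big(P\int\Phi\Big)\frac{dP}P=B\int_0^\infty W\cdot\int_{X(\A)}f(\rho(x_v)/\delta)\,d\tau
\]
by \eqref{eq:tam}. The last integral is $|\delta|^2(\int f\,d\tau_Q+o(1))$. Letting $\eta\to0$ proves \eqref{eq:smooth} for such $f$.

It remains to show that no mass accumulates on $\{G=0\}$. If $f\ge0$ is smooth and $f(0)=0$, then $\Phi\le\Phi^{(1)}$. Lemma~\ref{le:box} and the first paragraph give $\limsup\NN(f)/\VV\ll\int f\,d\tau_Q$, with a constant independent of $f$. The ball $\|\xi\|_v\le\eps$ carries mass $O(\eps^2\VV)$, by Corollary~\ref{co:upper} applied with a smaller $\delta$. Approximation now gives \eqref{eq:smooth} for all continuous $f$.
\end{proof}

\section{The computation at the critical zoom}

Complexity is defined for functions $\phi$ on $\mathfrak t\times(\A^v)^6$ as in \S2.3. Put
\[
\mathcal S(\phi,\delta)=\sum_{x\in U(k)}\phi(\rho(x)/\delta,x),\qquad
\mathcal I(\phi)=\iint\phi(\xi,x)\kappa(\xi,x)\frac{d\xi}{|G(\xi)|_v}\,d\mu^v(x).
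\]

\begin{propo}\label{po:crit}
Let $\phi$ have complexity $Y\ge2$ and be supported where $|G(\xi)|_v\ge1/Y$. There is a number $\mathcal J(\phi)$, which is zero if $K$ is a field, such that for all squares $\delta\in k_v^\times$ with $|\delta|\le Y^{-C}$,
\[
|\delta|\,\mathcal S(\phi,\delta)=\mathcal I(\phi)\Lambda^{r_K-1}+\mathcal J(\phi)+O(Y^C|\delta|^{1/5}).
\]
\end{propo}

Let $L_0\subset L$ be the plane of trace zero. On $K\otimes L_0$ the element $e(w)$ is a scalar, and conversely a non-zero scalar $e(w)$ forces $w\in K\otimes L_0$. Identify $K\otimes L_0$ with the $2\times2$ matrices in such a way that $e(w)=\det w$. Taking $b=e(w)$ in \eqref{eq:e} shows that $\pi:\GL_2\to U$ is an $R_K$-torsor. Note that $g(\pi w)=(\det w)^3/\mathrm N(w)$ equals $\det w$ up to a norm from $K$.

Let $R_K^1$ be the norm-one torus. The form $\omega/g$ vanishes nowhere on $U=R_K^1\backslash\SL_2$. It is invariant, because $\SL_2$ has no non-constant invertible functions. Thus $\mu$ is the quotient of the Tamagawa measures on $\SL_2$ and $R_K^1$.

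The matrices with non-zero geometric rows form an $R_K$-torsor over the projective variety $\mathrm{Res}_{K/k}\mathbb P^1$. Choose a function $\sigma'$ on this torsor as we chose $\sigma$. With $F(x)=\phi(\rho(x_v)/\delta,x^v)$, we have
\begin{equation}\label{eq:unfold2}
\mathcal S(\phi,\delta)=\int_{R_K(\A)/K^\times}\sum_{w\in\GL_2(k)}\sigma'(aw)F(\pi w)\,da.
\end{equation}
Let $\Sigma'$ consist of $\Sigma$ and the places dividing the integer $q$ attached to $\phi$. Let $\mathcal Z$ be the set of ideles $z$ that are units outside $\Sigma'$ and satisfy $\prod_u\max(|z|_u,|z|_u^{-1})\le Y^C$. Its volume is $Y^{O(1)}$, and it meets each coset of $k^\times$ in $Y^{O(1)}$ points.

\begin{lemma}\label{le:lift}
Let $w\in\GL_2(\A)$ have determinant $z\delta$. Then $\sigma'(w)F(\pi w)=\Psi_z(w)$, where $\Psi_z$ is independent of $\delta$, has complexity $Y^C$, and is zero for $z\notin\mathcal Z$. At $\Sigma$ it is supported in the support of $\sigma'$. Outside $\Sigma$ it is supported on integral matrices, and outside $\Sigma'$ its factors are $1_{\OO_u^4}$.
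\end{lemma}

\begin{proof}
Suppose that $\sigma'(w)F(\pi w)\ne0$, and put $x=\pi w$. Let $w_1,w_2$ be the columns of $w$, viewed in $K\otimes\A$. The coefficients of the binary form $\mathrm N(w_1X_1+w_2X_2)/\det w$ are regular functions on $U$, hence polynomials in $x$. The numerator has size $\asymp1$ on the support of $\sigma'$. So for $u\ne v$ we have $1\ll|z|_u^{-1}\ll\max(1,\|x\|_u)^C$, with constants 1 outside $\Sigma$.

At $v$, lift $x_v$ to a point $w'$ near $1\in M_v$. The element $b=e(w')/\delta$ has size at most $Y^C$. Its norm $\mathrm N(w')g(x_v)/\delta^3$ has size at least $Y^{-C}$. The lift $bw'\in\GL_2(k_v)$ has determinant $\mathrm N(b)\delta$, and $w_v=abw'$ with $a^{\pm1}$ of size at most $Y^C$. Hence $z\in\mathcal Z$ and $|\mathrm N(w)|_v\ge Y^{-C}$.

The map $\rho\circ\pi$ vanishes where $\det w=0$. Therefore $\rho(\pi w_v)/\delta=z_v\rho_1(w_v)$, where $\rho_1$ is a fixed polynomial map divided by a power of $\mathrm N(w)$. Away from $v$, the coordinates of $x$ are $\Pi_i(w)/z^3$. To define $\Psi_z$, substitute these expressions in $\sigma'\phi$ and insert a smooth cut-off to $|\mathrm N(w)|_v\ge Y^{-C}$. On the support of the cut-off, the equation $\det w=z\delta$ places $\pi w_v$ in the chart, since $|\delta|$ is small. Outside $\Sigma'$, an integral matrix of unit determinant satisfies all the conditions.
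\end{proof}

For a function $\Psi$ on $2\times2$ matrices and an idele $\Delta$, put
\[
\Psi^\flat(p)=\int_\A\Psi\binom p{p'+np}\,dn\quad\text{where }\det\binom p{p'}=\Delta,\qquad
\Theta(t_1)=|t_1|^2\sum_{p\in k^2\setminus0}\Psi^\flat(t_1p).
\]
If $t=\operatorname{diag}(t_1,t_2)$ has determinant $\Delta$, the Tamagawa integral of $\Psi(tw)$ over $\SL_2(\A)$ equals $|\Delta|^{-1}\int\Psi^\flat$.

\begin{lemma}\label{le:kloo}
Let $\Psi$ have complexity $Y^C$, with the properties of $\Psi_z$ outside $\Sigma$. Suppose that on its support $\|w\|_u\ll1$ and $|w_{11}|_u\asymp1$ for $u\in\Sigma$. Let $t_1t_2=\Delta\in\delta\mathcal Z$ and $|t_1|\ge|t_2|$. Then
\begin{gather}
\sum_{w\in\SL_2(k)}\Psi(tw)=|\Delta|^{-1}\Theta(t_1)+O(Y^C|\delta|^{-7/9}),\label{eq:k1}\\
\Theta(t_1)=\int\Psi^\flat+O(Y^C|t_1|).\label{eq:k2}
\end{gather}
The sum and $\Theta(t_1)$ both vanish unless $|t_1|\ll1$.
\end{lemma}

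\begin{proof}
The last assertion is the product formula. Write
\[
tw=\begin{pmatrix}\sx&\sx y\\ \sx\mathsf n&\sx\mathsf ny+\Delta/\sx\end{pmatrix},\qquad\sx=t_1x,\quad\mathsf n=nt_2/t_1,\quad x\in k^\times,\ y,n\in k,
\]
and denote the value of $\Psi$ by $\Psi^{\sx}(y,\mathsf n)$. Poisson summation in $(y,n)$ gives $|t_1/t_2|\sum_{x,h',h}\widehat{\Psi^{\sx}}(h',\sh)$, where now $\sh=ht_1/t_2$. The terms with $h=0$ sum to $|\Delta|^{-1}\Theta(t_1)$. Let $h\ne0$.

At $\Sigma$, the function $\Psi^{\sx}$ has complexity $Y^C$. At $u\in\Sigma'\setminus\Sigma$ it has the same periods as $\Psi$, since translations of $y$ and $\mathsf n$ are column and row operations. There its support is contained in the set where $\sx y,\sx\mathsf n\in\OO_u$ and $(\sx y)(\sx\mathsf n)\equiv-\Delta\bmod\sx$. This set has measure at most $|\Delta\sx|_u^{-1}$.

At $u\notin\Sigma'$, the local transform vanishes unless $h'$ and $\sh$ are integral. It is then a Kloosterman sum modulo $\sx$. It equals 1 if $\sx$ is a unit, and the bounds of Weil and Sali\'e show that it is at most $2|\sx\sh|_u^{-1/2}$ in general. By the product formula,
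\[
\prod_{u\notin\Sigma}|\sx|_u^{-1}\asymp|t_1|^{-1},\qquad\prod_{u\notin\Sigma'}|\sh|_u^{-1}\le\prod_{u\in\Sigma'}|\sh|_u.
\]
The last factor is absorbed by the rapid decay in $\sh$, at the cost of $Y^C$. By Lemma~\ref{le:lattice}(a), summation over $h'$ and $h\ne0$ contributes a factor $Y^C|t_2/t_1|$. With the divisor bound, the terms $h\neq0$ therefore give
\[
\ll Y^C|t_1|^{-1/2-\eps}\sum_x\prod_{u\in\Sigma'\setminus\Sigma}|\sx|_u^{-1/2}\ll Y^C|t_1|^{-3/2-\eps}.
\]
Here we used that a given ideal $\mathfrak d$ divides $\sx$ for $O(|t_1|^{-1}/\mathrm N\mathfrak d)$ values of $x$. As $|t_1|^2\ge|\Delta|$, this proves \eqref{eq:k1}.

Outside $\Sigma'$, the factors of $\Psi^\flat$ are the characteristic functions of primitive vectors. At $\Sigma'$ it has complexity $Y^C$, because on its support $\|p\|_u\asymp1$ for $u\in\Sigma$ and $\|p\|_u\ge|\Delta|_u$ for $u\in\Sigma'\setminus\Sigma$. Remove primitivity by M\"obius inversion. By Poisson summation, the ideal $\mathfrak d$ gives its expected term with an error $O(Y^C\min(|t_1|^2,(\mathrm N\mathfrak d)^{-2}))$. Summing over $\mathfrak d$ proves \eqref{eq:k2}.
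\end{proof}

The hypothesis on $w_{11}$ can be arranged as follows. The group $\SL_2(\mathbb Z)$ is Zariski dense in $\SL_2$. So, near any family $(w_u)_{u\in\Sigma}$ of non-zero matrices, the hypothesis holds after multiplying on both sides by suitable elements of $\SL_2(\mathbb Z)$. If the first rows are non-zero, right multiplication suffices. We apply a fixed partition of unity of this kind without further mention.

\begin{proof}[Proof of Proposition~\ref{po:crit}]
\textbf{Case I: $K$ is a field.} In \eqref{eq:unfold2} write $a=a_0t$, with $a_0$ in the fundamental domain and $t\in\mathbb R_{>0}$. Split the sum over the varieties $V_\nu=\{\det w=\nu\}$, $\nu\in k^\times$. Only $Y^{-C}\le|t^2/\delta|\le Y^C$ occurs, and for each $a$ only $O(Y^C)$ values of $\nu$. Apply Lemma~\ref{le:kloo} to $\Psi_z(a_0\,\cdot)$ with $(t_1,t_2)=(t,t\nu)$. It replaces the sum over $V_\nu(k)$ by the Tamagawa integral over $V_\nu(\A)$, with a total error $O(Y^C|\delta|^{-7/9})$. The torus $R_K^1$ has Tamagawa number 2 \cite{O}. Folding back, we get the main term
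\[
\sum_{\nu\in k^\times/\mathrm NK^\times}\int_{R_K^1(k)\backslash V_\nu(\A)}F(\pi w)\,dw=2\sum_{\nu\in k^\times/\mathrm NK^\times}\int_{\pi V_\nu(\A)}F\,d\mu.
\]
By Hasse's norm theorem the sets $\pi V_\nu(\A)$ are disjoint. By class field theory their union is the set of $\pi w$ with $\chi(\det w)=1$. So the main term is
\[
\int_{U(\A)}F(x)\Big(1+\prod_u\chi_u(g(x_u))\Big)d\mu.
\]
Substitute $\rho(x_v)=\delta\xi$. Then $g(x_v)/(\delta^3G(\xi))$ is close to 1, and $\delta$ is a square. The integral becomes $|\delta|^{-1}(\mathcal I(\phi)+O(Y^C|\delta|^{1/2}))$.

\textbf{Case II: $K=k\times k$.} Absorbing the determinant into the second row turns \eqref{eq:unfold2} into
\[
\int_{\mathcal Z}\int_{\A^\times/k^\times}\sum_{w\in\SL_2(k)}\Psi_z\big(\operatorname{diag}(t_1,z\delta/t_1)w\big)\,d^\times t_1\,d^\times z.
\]
In the range $|t_1|^2\ge|z\delta|$ we apply \eqref{eq:k1}. The function $\Psi_z^\flat$ depends on $\delta$ only through $p'_v$, which we may choose of size $O(Y^C|\delta|)$. Replacing $p'_v$ by 0 changes $\Theta$ and $\int\Psi_z^\flat$ by $O(Y^C|\delta|^{1/2})$. Both are then independent of $\delta$, and the proof of \eqref{eq:k2} applies to them for all $t_1$. The integral of $\Theta$ over our range is
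\[
\frac12\log\frac1{|z\delta|}\int\Psi_z^\flat+\int_{\A^\times/k^\times}\Big(\Theta(t_1)-1_{|t_1|\le1}\int\Psi_z^\flat\Big)d^\times t_1+O(Y^C|\delta|^{1/2}).
\]
The other range is treated in the same way, with the rows exchanged. Multiplying by $|z\delta|^{-1}$ and integrating over $z$ gives a formula of the required shape. Up to an admissible error, each range contributes to the coefficient of $\Lambda$ one half of
\[
\int_{\GL_2(\A)}\sigma'(w)F(\pi w)\,dw=\int F\,d\mu=|\delta|^{-1}\big(\mathcal I(\phi)+O(Y^C|\delta|^{1/2})\big).\qedhere
\]
\end{proof}

\section{Determination of the asymptotic measure}

\begin{proof}[Proof of Theorem~\ref{th:sub}]
We first remove the restriction $\theta\le\theta_0$ from \eqref{eq:smooth}. By Corollary~\ref{co:upper} we may take $f$ smooth. Since $k_v^\times/k_v^{\times2}$ is finite, we may also rescale $f$ and take $\delta$ to be a square. Put
\[
\phi_\lambda(\xi,x)=f(\xi)\,W\Big(\frac{\gamma\,n(x)}{\lambda|G(\xi)|_v}\Big).
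\]
On its support $1\ll n(x)\ll\lambda$ and $|G(\xi)|_v\gg1/\lambda$. Splitting according to the denominator ideal of $x$ writes $\phi_\lambda$ as a sum of $O(\lambda)$ functions of complexity $\lambda^C$. Let $|\delta|\le\lambda^{-C}$. At the points that contribute to $\NN(f)$ or to $\mathcal S(\phi_\lambda,\delta)$, we have
\begin{equation}\label{eq:height}
\frac{H(x)}B=\frac{\gamma\,n(x)}{\lambda|G(\xi)|_v}\big(1+O(\lambda^C|\delta|^{1/2})\big),\qquad\xi=\rho(x)/\delta.
\end{equation}
Corollary~\ref{co:upper} and Proposition~\ref{po:crit} now give a constant $C_1\ge1$, and numbers $I_\lambda,J_\lambda$ independent of $\delta$, such that
\[
|\delta|\NN(f)=I_\lambda\Lambda^{r_K-1}+J_\lambda+O(1)\qquad(\Lambda\ge C_1\log\lambda).
\]

Fix $\lambda$ and let $\delta$ vary, with $B=\lambda|\delta|^{-3}$. Let $E$ be $|\delta|$ times the difference between $\NN(f)$ and the main term of \eqref{eq:smooth}. By \eqref{eq:affine}, in this range $E$ is a polynomial in $\Lambda$ of degree at most $r_K-1$, up to $O(1)$. Proposition~\ref{po:sub} applies at two values $\Lambda=(C_1+i)\log\lambda+O(1)$, $i=1,2$, because there $\theta$ stays away from $1/3$. It gives $E=o(\lambda(\log\lambda)^{r-1})$ at both, as $\lambda\to\infty$. By extrapolation,
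\[
E=o\big(\lambda(\log\lambda)^{r_L-1}\Lambda^{r_K-1}\big)=o(|\delta|\VV)
\]
uniformly for $\Lambda\ge C_1\log\lambda$. The range $\Lambda\le C_1\log\lambda$ is covered by Proposition~\ref{po:sub}. So \eqref{eq:smooth} holds throughout.

We may assume $f\ge0$. Approximate $1_{[\eps,1]}$ from both sides by weights $W$, and use Corollary~\ref{co:upper} for the points of height at most $\eps B$. This gives the theorem for smooth heights. Any height lies within a factor $1+\eps$ of a smooth one. A change of chart moves $\rho(x)/\delta$ by $o(1)$, uniformly. The general case follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
Here $\lambda=1$, and we may assume $f\ge0$. The function
\[
\phi(\xi,x)=f(\xi)\,1_{\gamma n(x)\le|G(\xi)|_v}
\]
has compact support in $\{G\ne0\}\times(\A^v)^6$, is periodic under an open subgroup of the finite part, and satisfies $\mathcal I(\phi)=I(f)$. We use a chart given by regular functions to define $\xi$. The given chart differs from it to second order, and \eqref{eq:height} holds for Lipschitz heights.

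Mollifying at scale $1/Y$ gives functions $\phi_Y^-\le\phi\le\phi_Y^+$ of complexity $Y^C$, supported in a fixed compact set where $G\neq0$, with the following properties. For $|\delta|\le Y^{-2}$,
\[
\mathcal S(\phi_Y^-,\delta)\le N(f;B,\delta)\le\mathcal S(\phi_Y^+,\delta).
\]
The difference $\psi_Y=\phi_Y^+-\phi_Y^-$ is bounded. It is $O(1/Y)$ except where $\log(\gamma n(x)/|G(\xi)|_v)=O(1/Y)$. As $G$ is homogeneous, it follows that
\[
\mathcal I(\psi_Y)\ll1/Y,\qquad\int_1^2\psi_Y(\xi/c,x)\,dc\ll1/Y.
\]
If $K$ is a field, take $Y$ to be a small power of $B$ and apply Proposition~\ref{po:crit}.

Let $K$ be split. The second bound and Corollary~\ref{co:upper} give
\[
0\le\int_1^2|c\delta|\,\mathcal S(\psi_Y,c\delta)\,dc\ll\Lambda/Y.
\]
Take $|\delta|=Y^{-C_2}$ with $C_2$ large. Proposition~\ref{po:crit} then yields $\mathcal J(\psi_Y)\ll Y^{-1}\log Y$. Put $E(\delta)=|\delta|N(f;|\delta|^{-3},\delta)-I(f)\Lambda$. We obtain
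\[
E(\delta)=\mathcal J(\phi_Y^-)+O(Y^{-1}\log Y)\qquad(Y^{-2C_2}\le|\delta|\le Y^{-C_2}).
\]
Hence there is $\eta>0$ with $E(\delta)-E(\delta')\ll|\delta|^{3\eta}$ whenever $\delta^2\le\delta'\le\delta$. Summing along $\delta,\delta^2,\delta^4,\dots$ shows that $E(\delta)=J(f)+O(|\delta|^{3\eta})$ for some number $J(f)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:split}]
In \eqref{eq:poly} put $m=\min(x_1,x_2)$. Inclusion and exclusion give
\begin{align*}
\alpha(\theta)&=\int_{1/3}^{1/2}\big((1-3\theta)^2-3(1-2\theta-m)_+^2+3(1-\theta-2m)_+^2\big)\,dm\\
&=\tfrac16(1-3\theta)^2-\tfrac5{18}(1-3\theta)^3+\tfrac18(1-4\theta)_+^3=a(\theta)/72.
\end{align*}
We have $\#X(\mathbb F_p)=p^2+4p+1$, and the real density at $Q$ is $ds\,dt$. This gives the first formula.

Take $g=(x-y)(y-z)(x-z)/(xyz)$, so that $G=st(s-t)$ and $\gamma=1$. At a prime $p$, the factor $n_p$ of $n$ is the inverse absolute value of a local equation of $Z$. The measure $|\omega/g|_p$ is $n_p$ times the standard measure on $X(\mathbb Z_p)$. We compute its values according to the reduction modulo $p$.
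\begin{itemize}
\item The $p^2+p$ residue classes off $Z$ have $n_p=1$ and total measure $1+1/p$.
\item In the $3p$ classes on $Z\setminus Q$, the set $n_p=p^j$ has measure $3(1-1/p)$ for each $j\ge1$.
\item In the class of $Q$, let $\min(\operatorname{ord}_ps,\operatorname{ord}_pt)=i\ge1$ and $n_p=p^{3i+j}$. The measure is $p^i(1-1/p)(1-2/p)$ if $j=0$, and $3p^i(1-1/p)^2$ if $j\ge1$.
\end{itemize}
Multiplying by the convergence factors $1-1/p$ gives $\beta$.

Finally, let $f\ge0$ be non-zero and supported in $\{1<|G|<2\}$, and let $c$ be close to 1. For large $B$, both $f$ and $f(\cdot/c)$ count exactly the points with $n(x)=1$, at the scales $\delta$ and $c\delta$. Hence $J(f(\cdot/c))=c^{-1}(J(f)-I(f)\log c)$. As $I(f)>0$, the functional $J$ is not zero.
\end{proof}

\section{In search of interpretations}

Each $l_j$ is a fibre of a conic bundle on $\bar X$. A rational point off $Z$, at distance about $|\delta|$ from $Q$, maps to a point of the base that is close to the image of $Q$ but different from it. By Liouville's inequality, its height with respect to $l_j$ is $\gg|\delta|^{-1}$. These are the conditions $y(l_j)\ge\theta$. Theorem~\ref{th:sub} says that, to leading order, they are the only obstruction to equidistribution in shrinking neighbourhoods of $Q$.

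If $L$ is a field, then $y(l_j)=1/3$ on the whole slice, and Peyre's constant is correct all the way to the critical scale. Otherwise one of the conic bundles is defined over $k$, and \eqref{eq:poly} shows that $\alpha(\theta)<\alpha(0)$ for every $0<\theta<1/3$. In that case the order of magnitude $B^{1-2\theta}(\log B)^{r-1}$ suggested in \cite[\S2.2]{H2} is right, but a positive proportion of the expected points is missing at every polynomial scale.

\begin{thebibliography}{99}
\bibitem{BT} V. Batyrev and Yu. Tschinkel, \emph{Manin's conjecture for toric varieties}, J. Algebraic Geom. 7 (1998).
\bibitem{Bl} M. Blunk, \emph{Del Pezzo surfaces of degree 6 over an arbitrary field}, J. Algebra 323 (2010).
\bibitem{BV} E. Bombieri and J. Vaaler, \emph{On Siegel's lemma}, Invent. Math. 73 (1983).
\bibitem{Bo} N. Bongiorno, \emph{Multi-height analysis of rational points of toric varieties}, arXiv:2412.04226.
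\bibitem{BR} M. Borovoi and Z. Rudnick, \emph{Hardy--Littlewood varieties and semisimple groups}, Invent. Math. 119 (1995).
\bibitem{CT} A. Chambert-Loir and Yu. Tschinkel, \emph{Integral points of bounded height on toric varieties}, arXiv:1006.3345, \S3.10.
\bibitem{DRS} W. Duke, Z. Rudnick and P. Sarnak, \emph{Density of integer points on affine homogeneous varieties}, Duke Math. J. 71 (1993).
\bibitem{H1} Z. Huang, \emph{Distribution locale des points rationnels de hauteur born\'ee sur une surface de del Pezzo de degr\'e 6}, arXiv:1610.02542.
\bibitem{H2} Z. Huang, \emph{Approximation diophantienne et distribution locale sur une surface torique}, arXiv:1703.01772.
\bibitem{H3} Z. Huang, \emph{Approximation diophantienne et distribution locale sur une surface torique II}, arXiv:1805.03920.
\bibitem{H4} Z. Huang, \emph{Equidistribution of rational points and the geometric sieve for toric varieties}, arXiv:2111.01509.
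\bibitem{H5} Z. Huang, \emph{Quantitative strong approximation for ternary quadratic forms I}, arXiv:2412.03350.
\bibitem{HS} Z. Huang and N. de Saxc\'e, \emph{Local distribution of rational points in flag varieties}, arXiv:2510.09954.
\bibitem{KK} D. Kelmer and A. Kontorovich, \emph{Effective equidistribution of shears and applications}, arXiv:1506.05534.
\bibitem{MR} D. McKinnon and M. Roth, \emph{Seshadri constants, Diophantine approximation, and Roth's theorem for arbitrary varieties}, Invent. Math. 200 (2015).
\bibitem{OS} H. Oh and N. Shah, \emph{Limits of translates of divergent geodesics and integral points on one-sheeted hyperboloids}, arXiv:1104.4988.
\bibitem{O} T. Ono, \emph{On the Tamagawa number of algebraic tori}, Ann. of Math. 78 (1963).
\bibitem{P1} E. Peyre, \emph{Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano}, Duke Math. J. 79 (1995).
\bibitem{P2} E. Peyre, \emph{Beyond heights: slopes and distribution of rational points}, arXiv:1806.11437.
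\bibitem{Sal} P. Salberger, \emph{Tamagawa measures on universal torsors and points of bounded height on Fano varieties}, Ast\'erisque 251 (1998).
\bibitem{San} T. Santens, \emph{Manin's conjecture for integral points on toric varieties}, arXiv:2312.13914.
\bibitem{XZ} F. Xu and R. Zhang, \emph{Counting integral points on indefinite ternary quadratic equations over number fields}, arXiv:2103.10707.
\bibitem{Zh} R. Zhang, \emph{Effective count of integer points on ternary affine quadrics and effective equidistribution}, arXiv:2603.21080.
\end{thebibliography}
\end{document}
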